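\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}

\title{Two short proofs on order-compatible paths in infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call two $a$--$b$ paths \emph{order-compatible} if they agree on the order of
the vertices they share. Pitz, Real and Schaut recently proved Zelinka's
conjecture: for infinite $\delta$, a graph with $\delta$ edge-disjoint
$a$--$b$ paths of bounded length has $\delta$ edge-disjoint $a$--$b$ paths that
are pairwise order-compatible. We prove this in a few lines, by deleting fewer
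than $\delta$ edges so that $\delta$ shortest paths remain.

They also showed that the existence of $\delta$ edge-disjoint, pairwise
order-compatible paths between two vertices defines an equivalence relation,
for every cardinal $\delta$. We prove this in about a page, by splicing two
path families along a stable matching. Both proofs are self-contained, and
neither distinguishes cases according to $\delta$.
\end{abstract}

\maketitle

\section{Introduction}

At the 1963 Smolenice symposium, G.\,A.~Dirac \cite{Dirac} posed a problem
which may be paraphrased as follows.

\begin{quote}
\emph{Let $\delta$ be an infinite cardinal, and let $a$ and $b$ be vertices
joined by $\delta$ edge-disjoint paths. Can $\delta$ such paths be chosen so
that any two of them, followed from $a$ to $b$, reach their shared vertices in
the same order?}
\end{quote}

We adopt the terminology of Pitz, Real and Schaut \cite{PRS}. Parallel edges
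are allowed, and loops are not. Two $a$--$b$ paths with the property that Dirac
asks for are \emph{order-compatible}. In a graph $G$, the notation
$a\sim_\delta b$ means that there are $\delta$ edge-disjoint $a$--$b$ paths, and
$a\approx_\delta b$ means that they can be chosen pairwise order-compatible.
Both relations hold by convention when $a=b$. So the question is whether
$\sim_\delta$ implies $\approx_\delta$.

For finite $\delta$ it does; see \cite[Theorem~2.1]{Kurkofka} for a short
argument due to Kneip. Zelinka \cite{Z67,Z68} showed that, for every infinite
$\delta$ of countable cofinality, some graph has vertices $a\sim_\delta b$ with
$a\not\approx_\delta b$. In \cite{Z68} he gave positive answers for regular
uncountable $\delta$, and for $\delta=\aleph_0$ when the paths have bounded
length. He conjectured that bounded length suffices for every infinite $\delta$.

This conjecture is the first of the two main theorems of \cite{PRS}. Our proof
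also keeps the bound on the length.

\begin{restatable}[Pitz, Real and Schaut]{theorem}{Bounded}\label{thm:bounded}
Let $\delta$ be an infinite cardinal and $p\in\mathbb N$. If a graph $G$
contains $\delta$ edge-disjoint $a$--$b$ paths of length at most $p$, then
$a\approx_\delta b$. Moreover, this is witnessed by paths of one common length
$q\leq p$.
\end{restatable}

As observed in \cite{PRS}, this completes the answer to Dirac's question.

\begin{corollary}\label{cor:dirac}
For infinite $\delta$, the relations $\sim_\delta$ and $\approx_\delta$
coincide in all graphs if and only if $\delta$ has uncountable cofinality.
\end{corollary}

\begin{proof}
Necessity is Zelinka's result quoted above. For sufficiency, sort $\delta$
edge-disjoint $a$--$b$ paths by length. If $\delta$ has uncountable cofinality,
one of the countably many classes has size $\delta$, and
Theorem~\ref{thm:bounded} applies to it.
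\end{proof}

The second main theorem of \cite{PRS} holds whatever the cofinality.

\begin{restatable}[Pitz, Real and Schaut]{theorem}{Transitive}\label{thm:trans}
Let $\delta$ be any cardinal, finite or infinite. Then $\approx_\delta$ is an
equivalence relation on the vertex set of every graph $G$.
\end{restatable}

The proofs in \cite{PRS}, which are the only earlier ones we know, depend on
the type of $\delta$. Theorem~\ref{thm:bounded} is proved there for regular
$\delta$ by an induction using vertex separators, and is then lifted to
singular $\delta$ through an auxiliary multigraph. Theorem~\ref{thm:trans} is
proved for $\aleph_0$ by an analysis of nested subfamilies, and is then lifted
to the other cardinals of countable cofinality. Its remaining cases come from
Menger's theorem and the positive answers to Dirac's question. We give a single
argument for each theorem. The two arguments are independent of each other and
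quote no results from graph theory.

Both have their roots in finite graphs. Exhausting the short paths, and ordering
vertices by their distance from the source, is familiar from Dinic's flow
algorithm \cite{Dinic}. Our Lemma~\ref{lem:splice} is a transfinite run of the
proposal algorithm of Gale and Shapley \cite{GS}. The idea of splicing two
families of edge-disjoint paths along a stable matching is due, in finite
graphs, to Conforti, Hassin and Ravi \cite{CHR}; see also \cite{CL}. The lemma
is also closely related to Pym's linkage theorem \cite{Pym}, which Diestel and
Thomassen \cite{DT} proved by transfinite induction and Fleiner \cite{Fleiner}
derived from stable matchings. What we add to this technique is the observation
that it preserves order-compatibility.

Section~\ref{sec:bounded} contains the proof of Theorem~\ref{thm:bounded}, and
Section~\ref{sec:trans} that of Theorem~\ref{thm:trans}.

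\section{Zelinka's conjecture via shortest paths}\label{sec:bounded}

Paths are finite, and an $a$--$b$ path is always read from $a$ to $b$. Its
\emph{length} is the number of its edges. We write $uPv$ for the segment of a
path $P$ from $u$ to $v$. We assume the axiom of choice throughout.

\Bounded*

\begin{proof}
We may assume $a\neq b$. Let $q\leq p$ be least such that $G$ contains a set
$\cP$ of $\delta$ edge-disjoint $a$--$b$ paths of length at most $q$. By Zorn's
lemma, there is a maximal set $\cR$ of edge-disjoint $a$--$b$ paths of length
less than $q$. Let $F$ be the set of edges on the paths in $\cR$. The minimality
of $q$ gives $|\cR|<\delta$, and hence $|F|\leq q\cdot|\cR|<\delta$.

Each edge of $F$ lies on at most one path in $\cP$, so $\delta$ of the paths in
$\cP$ lie in $G-F$. By the maximality of $\cR$, no $a$--$b$ path in $G-F$ has
length less than $q$. These $\delta$ paths are therefore shortest $a$--$b$ paths
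in $G-F$, of length $q$. Each of them visits its vertices in order of strictly
increasing distance from $a$ in $G-F$, so they are pairwise order-compatible.
\end{proof}

\section{Order-compatibility is transitive -- all cardinals at once}
\label{sec:trans}

To turn $a$--$b$ paths and $b$--$c$ paths into $a$--$c$ paths, we pair them up
and switch from one path to its partner at a common vertex. The following lemma
does this so that the initial segments we keep meet the final segments we keep
only at switching vertices.

\begin{lemma}\label{lem:splice}
Let $\delta$ be any cardinal, let $\cP$ be a set of $\delta$ many $a$--$b$
paths, and let $\cQ$ be a set of $\delta$ many $b$--$c$ paths. Then there are a
set $I$ of size $\delta$, distinct paths $P_i\in\cP$, distinct paths
$Q_i\in\cQ$ and vertices $x_i\in V(P_i)\cap V(Q_i)$, for $i\in I$, such that
\begin{equation}\label{eq:stable}
V(aP_ix_i)\cap V(x_jQ_jc)\subseteq\{x_i,x_j\}
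\qquad\text{for all } i,j\in I.
\end{equation}
\end{lemma}

Informally, a path in $\cP$ without a partner proposes at its first available
vertex. A path in $\cQ$ changes partner whenever this moves its switching
vertex closer to~$c$.

\begin{proof}
We choose triples $(P_\alpha,x_\alpha,Q_\alpha)$ by transfinite recursion.
Suppose that they have been chosen for all ordinals $\beta<\alpha$. At time
$\alpha$, we say that
\begin{itemize}
\item a vertex of a path $Q\in\cQ$ is \emph{free on $Q$} if it comes strictly
after $x_\beta$ on $Q$ for every $\beta<\alpha$ with $Q_\beta=Q$;
\item an index $\beta<\alpha$ is \emph{active} if $Q_\gamma\neq Q_\beta$ for all
$\gamma$ with $\beta<\gamma<\alpha$.
\end{itemize}
We stop if every path in $\cQ$ has already been chosen, or if every path in
$\cP$ equals $P_\beta$ for some active $\beta$. Otherwise, pick
$P_\alpha\in\cP$ different from $P_\beta$ for all active $\beta$. Some path in
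$\cQ$ has never been chosen, and $b$ is free on it. So $P_\alpha$ has a first
vertex $x_\alpha$ that is free on some path in $\cQ$. Let $Q_\alpha$ be such a
path.

Whenever a path $Q\in\cQ$ is chosen, the new vertex $x_\alpha$ lies further
along $Q$ than on all earlier occasions. Hence each $Q$ is chosen only finitely
often, and the recursion stops at some time. Let $I$ be the set of indices
active at that time. Thus $I$ consists of the last occasion on which $Q$ was
chosen, for each $Q$ that was ever chosen. In particular, the $Q_i$ with
$i\in I$ are distinct. So are the $P_i$: if $i<j$ lie in $I$, then $i$ was
active at time $j$, and so $P_j\neq P_i$. By the stopping rule, the $Q_i$
exhaust $\cQ$ or the $P_i$ exhaust $\cP$. Hence $|I|=\delta$.

Finally, let $i,j\in I$. Since $Q_j$ is not chosen after time $j$, every vertex
of $x_jQ_jc$ other than $x_j$ is free on $Q_j$ at all times, and in particular
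at time $i$. But no vertex of $aP_ix_i$ other than $x_i$ is free on any path at
time $i$. This proves~\eqref{eq:stable}.
\end{proof}

\Transitive*

\begin{proof}
Reflexivity holds by convention, and symmetry follows by reversing paths. For
transitivity, let $a,b,c$ be distinct vertices with
$a\approx_\delta b\approx_\delta c$.

We work in the graph obtained from $G$ by subdividing every edge once. Two paths
between original vertices are edge-disjoint precisely when they share no
subdividing vertex, so $\approx_\delta$ is unchanged on the original vertices.
Let $\cP$ and $\cQ$ witness $a\approx_\delta b$ and $b\approx_\delta c$, and
apply Lemma~\ref{lem:splice} to them. For $i\in I$ put
\[
A_i:=aP_ix_i,\qquad B_i:=x_iQ_ic,\qquad X_i:=A_i\cup B_i.
\]
By \eqref{eq:stable} with $j=i$, the segments $A_i$ and $B_i$ meet only in
$x_i$, so $X_i$ is an $a$--$c$ path. It remains to show that $X_i$ and $X_j$ are
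edge-disjoint and order-compatible whenever $i\neq j$. We claim that
\begin{equation}\label{eq:common}
\text{every vertex of $X_i\cap X_j$ lies in $A_i\cap A_j$ or in $B_i\cap B_j$.}
\end{equation}
Indeed, by \eqref{eq:stable} a vertex of $A_i\cap B_j$ is either $x_i$, and then
it also lies on $B_i$, or $x_j$, and then it also lies on $A_j$. The same
argument applies to $A_j\cap B_i$.

Neither $P_i,P_j$ nor $Q_i,Q_j$ share a subdividing vertex. By
\eqref{eq:common}, the same is true of $X_i,X_j$, so they are edge-disjoint.

Now let $u,v$ be distinct vertices of $X_i\cap X_j$. If both lie in
$A_i\cap A_j$, or both in $B_i\cap B_j$, then $X_i$ and $X_j$ visit them in the
same order, because the pairs $P_i,P_j$ and $Q_i,Q_j$ are order-compatible.
Otherwise, by \eqref{eq:common}, we may assume that $u\in A_i\cap A_j$ and
$v\in B_i\cap B_j$. Then $u$ precedes $v$ on both $X_i$ and $X_j$.
\end{proof}

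Paths were reversed only to obtain symmetry. The same proofs therefore give
Theorem~\ref{thm:bounded}, and the transitivity of $\approx_\delta$, for
directed paths in digraphs.

\end{document}
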